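# Ranking Controlled Experiments under Discounting

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compare dynamic experiments in all discounted problems, up to a fixed head start. The signals may be unbounded, serially dependent and controlled by payoff-relevant actions. Apart from boundary cases, the comparison reduces to finitely many inclusions between explicit convex sets. This yields an exact exchange rate between the speed and the accuracy of information sources.

## 1 Introduction

How much delay is a more accurate source of information worth? When the horizon is long and time is not discounted, such questions have sharp answers. Large fixed samples are ranked by Rényi divergences (Mu, Pomatto, Strack and Tamuz, 2021; Farooq, Fritz, Haapasalo and Tomamichel, 2024). Large sequential samples are ranked by Kullback–Leibler divergences (Li and Liu, 2026). This paper gives the answer for a decision-maker who discounts, acts repeatedly, and influences what she learns through her actions.

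Our starting point is Renou and Venel (2024), who characterize when one experiment is more valuable than another in all discounted problems. With an infinite horizon, their criterion is an infinite system of equations. When information is controlled, it also involves a fixed point for each of a continuum of test kernels, and they ask whether a smaller test exists. They stress, too, that the ranking is coarse. A single bad first period can make an excellent source incomparable to a poor one.

We remove such transient obstacles by granting one experiment a *head start*: a single noisy report about the state, whose accuracy is fixed before the decision problem is known. What remains is the part of the comparison that no fixed report can overturn.

That part has a simple description. For a state $i$ and a set $J$ of controls, let $D_i(f,J)$ be the convex set of exponents at which the likelihood ratios in favor of $i$ have finite discounted moments under the experiment $f$. Stronger experiments have smaller sets. Our main result, Theorem 2, has two parts.

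- If every $D_i(f,J)$ lies strictly inside $D_i(g,J)$, then one head start lets $f$ reproduce *exactly* the discounted behavior of every strategy under $g$, in every problem and every state.
- If some $D_i(f,J)$ is not contained in $D_i(g,J)$, then no head start makes $f$ as valuable as $g$.

The theorem allows any finite number of states, arbitrary signal spaces, conclusive news, controlled Markov and hidden Markov signals, and bandit problems with safe arms. Without controls, the same inclusions determine whether $f$, unaided, delivers a fixed share of the value of information of $g$ in all problems (Theorem 1). They also give the exact factor by which $g$ must be slowed down for $f$ to dominate it (Theorem 3).

The closest results are the three undiscounted theorems cited above. All three concern independent draws, a single terminal decision and mutually absolutely continuous signal distributions. Our criterion differs from each of them. It depends on the discount rate, it ignores Rényi divergences of order below one, and it converges to that of Li and Liu as the decision-maker becomes patient.

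The results have three limitations. The state is fixed. The map from actions to controls is deterministic and does not change over time, whereas Renou and Venel allow more general maps. Finally, Theorems 1 and 2 do not decide the case where the sets are nested but their boundaries touch. That case does not affect the exchange rate.

## 2 An Introductory Example

There are two equally likely states, good and bad. A fast source produces a binary signal every day, correct with probability $2/3$. A slow source produces one every six days, correct with probability $8/9$. Signals are conditionally independent, and the daily discount factor is $\delta$.

Six fast signals have a smaller Kullback–Leibler divergence than one slow signal, but a larger maximal likelihood ratio. So neither source Blackwell dominates the other over any number of six-day periods.

Suppose a safe action pays $0$, while a risky action pays $1$ in the good state and $-R$ in the bad state. The risky action is chosen only when the likelihood ratio exceeds $R$. Define an exponent $\lambda>0$ for each source by
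$$
\delta\,\frac{2\cdot2^{\lambda}+2^{-\lambda}}{3}=1\quad\text{(fast)},\qquad
\delta^6\,\frac{8\cdot8^{\lambda}+8^{-\lambda}}{9}=1\quad\text{(slow)}.
$$
In the good state, the discounted $\lambda$-th power of the likelihood ratio is then a martingale. By optional stopping, the value of the problem is of order $R^{-\lambda}$.

| | fast | slow |
|---|---|---|
| $\delta=0.80$ | $\lambda\approx0.635$ | $\lambda\approx0.697$ |
| $\delta=0.95$ | $\lambda\approx0.190$ | $\lambda\approx0.177$ |

As $R$ grows, the source with the larger exponent delivers a vanishing share of the other's value. A noisy report changes the likelihood ratio only by a bounded factor, so it cannot close this gap. Our theorems show that exponents of this kind are the only obstacle. Here the fast source is the better one at $\delta=0.80$, and the slow source at $\delta=0.95$.

The example hides two difficulties. With more states, evidence is a vector and threshold problems no longer suffice. With controls, collecting evidence requires actions that may be arbitrarily costly.

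## 3 Formulation of the Problem

### 3.1 The Problem

The set of states $\Theta$ has $d\ge2$ elements, and the set of controls $K$ is finite. We write $|\cdot|$ for the $\ell^1$ norm.

**Experiments.** Signals lie in a measurable space with a $\sigma$-finite reference measure. A history is a sequence $h=(k_1,x_1,\dots,k_n,x_n)$ of controls and signals. An experiment $f$ consists of jointly measurable probability densities $f(x\mid h,k,\theta)$ and numbers $\delta_k\in(0,1)$. The number $\delta_k$ discounts the time that an observation takes under control $k$.

For a continuation $w$ of $h$, let $f(w\mid h,\theta)$ be the product of the densities along $w$, and $\delta(w)$ the product of the discount factors. We omit $h$ when it is empty. The second experiment $g$ has the same controls, but its own signals and its own discount factors $\beta_k$. Ordinary geometric discounting is the case where all $\delta_k$ and $\beta_k$ are equal.

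**Decision problems.** A problem $(A,u,\kappa)$ consists of a finite set of actions, a payoff $u:A\times\Theta\to\mathbb R$ and a control map $\kappa:A\to K$. In each period, the decision-maker chooses an action $a$ and holds it until the signal produced by $\kappa(a)$ arrives. Any fixed finite collection of lotteries over controls can be accommodated by treating each lottery as a control and including its outcome in the signal.

**Strategies.** A strategy $\sigma$ chooses actions, possibly at random, on the basis of past actions and signals. Let $w^n$ be the history after $n$ periods. The discounted frequency of action $a$ in state $\theta$ is
$$
\mu^{f,\sigma}_\theta(a)=\mathbb E_\theta\sum_{n\ge0}\delta(w^n)\,(1-\delta_{\kappa(a)})\,\mathbf 1\{a_{n+1}=a\}.
$$
These frequencies sum to one, and the payoff is $\sum_a\mu_\theta^{f,\sigma}(a)u(a,\theta)$. For a nonempty set $J\subseteq K$, a *$J$-policy* is a possibly randomized rule for choosing controls in $J$ on the basis of past observations.

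Both experiments satisfy the following assumptions, which we state for $f$.

**Assumption 1 (bounded memory).** There is $C\ge1$ such that $C^{-1}f(w\mid\theta)\le f(w\mid h,\theta)\le Cf(w\mid\theta)$ for all $h,w,\theta$.

We say that $f$ *distinguishes* $i$ from $j$ on $J$ if some $J$-policy makes the laws of the infinite history in these two states mutually singular.

**Assumption 2.** If $f$ does not distinguish $i$ from $j$ on $J$, then $f(\cdot\mid h,k,i)=f(\cdot\mid h,k,j)$ for all $h$ and all $k\in J$.

Both assumptions hold for *memoryless* experiments, whose densities do not depend on $h$. Assumption 1 also holds when signals are emitted by a finite controlled Markov chain with positive transition probabilities, whether observed or hidden. Assumption 2 only excludes sources whose information about a pair of states is nonzero but runs out.

**Domains.** We say that $f$ *refutes* $j$ at $i$ if, under some policy, a finite history with $f(w\mid j)=0$ occurs with positive probability in state $i$. Let $N_i$ be the set of states $j\ne i$ that $f$ does not refute at $i$. Without conclusive news, $N_i=\Theta\setminus\{i\}$.

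For fixed $i$, define the *evidence* of a history by
$$
L(w)=\Big(\log\frac{f(w\mid i)}{f(w\mid j)}\Big)_{j\in N_i}.
$$
The *domain* of $f$ is
$$
D_i(f,J)=\Big\{\lambda\in\mathbb R_+^{N_i}:\ \sup_{J\text{-policies}}\ \mathbb E_i\sum_{n\ge0}\delta(w^n)\,e^{\lambda\cdot L(w^n)}<\infty\Big\}.\tag{1}
$$
It is convex and contains $0$. We define $D_i(g,J)$ in the same orthant $\mathbb R_+^{N_i}$, using the densities and discount factors of $g$ and the convention $0\cdot\infty=0$. A set lies *strictly inside* another if its closure is contained in the other's interior, relative to this orthant.

### 3.2 Comparisons without Discounting: A Brief Review

With two states and bounded likelihood ratios, Mu et al. (2021) show that, generically, all large samples from one experiment Blackwell dominate equally large samples from another if and only if the first has larger Rényi divergences of all orders. Farooq et al. (2024) treat finitely many states and finite signal sets with common support. Their criterion uses multivariate Rényi divergences, of orders both below and above one, and their limits.

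Li and Liu (2026) allow optional stopping, subject to a large budget on the expected sample size. Generically, their ranking is given by the Kullback–Leibler divergences between ordered pairs of states. They report the same ranking when sampling costs and the discount rate are both small. Our proofs use none of these results.

## 4 Comparison of Experiments

### 4.1 Uncontrolled Information: The Basics

Suppose that $K$ is a singleton, and omit $J$. Given a prior and a problem, the *value of information* of an experiment is the optimal expected payoff minus the expected payoff of the best constant action.

**Theorem 1.** *Suppose that $f$ distinguishes every pair of states. Each of the following statements implies the next.*

1. *$D_i(f)$ lies strictly inside $D_i(g)$ for all $i$.*
2. *There is $\rho>0$ such that, for all priors and all problems, the value of information of $f$ is at least $\rho$ times that of $g$.*
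3. *$D_i(f)\subseteq D_i(g)$ for all $i$.*

Renou and Venel show that the exact comparison is the Blackwell comparison of two discounted mixtures of finite-horizon experiments. Up to normalization, the sum in (1) is the Hellinger transform of such a mixture. Theorem 1 says that, once constant factors are ignored, all that matters is where this transform converges.

For a finite observed Markov chain with positive transitions, the test is spectral. We have $\lambda\in D_i(f)$ if and only if the matrix with entries
$$
f(x'\mid x,i)\prod_{j\ne i}\Big(\frac{f(x'\mid x,i)}{f(x'\mid x,j)}\Big)^{\lambda_j}
$$
has spectral radius below $1/\delta$.

### 4.2 A First Application: Brownian and Poisson News

Let there be two states and a discount rate $r$. Consider a Brownian signal with signal-to-noise ratio $\varsigma$, and a Poisson signal with distinct positive intensities $\alpha_0,\alpha_1$. Each is observed at regular intervals. Whatever the length of the intervals, the domain in state $i$ is $[0,\lambda_i)$, where $\lambda_i$ is the positive root of, respectively,
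$$
\tfrac12\varsigma^2\lambda(1+\lambda)=r,\qquad\qquad
\alpha_i\big[(\alpha_i/\alpha_j)^\lambda-1\big]-\lambda(\alpha_i-\alpha_j)=r .
$$
These roots are familiar from the value functions of Bolton and Harris (1999) and Keller and Rady (2010). By Theorem 1, they rank sources across all problems. A source whose two roots are both smaller delivers a fixed share of the other's value. A source with one larger root does not.

The Blackwell order cannot compare these two sources at any sample sizes. The first left-hand side above grows quadratically in $\lambda$. The second grows exponentially in one state and linearly in the other. Hence no finite stretch of either source dominates any stretch of the other.

### 4.3 Controlling Information

We return to general $K$. For $0<\eta<1/d$, an *$\eta$-report* is an additional signal with values in $\Theta$, observed before the first action. In state $\theta$, it equals $i\ne\theta$ with probability $\eta$ if $\theta\in N_i$, and with probability zero otherwise. It equals $\theta$ with the remaining probability. Thus the report rules out a state only when $f$ itself could.

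**Definition 1.** The experiment $f$ is *more valuable than $g$ up to a head start* if there is $\eta>0$ with the following property. In every problem, for every strategy under $g$, some strategy under $f$ with an $\eta$-report gives a weakly higher payoff in every state.

The content of the definition is that $\eta$ does not depend on the problem.

**Theorem 2.** *Each of the following statements implies the next.*

1. *$D_i(f,J)$ lies strictly inside $D_i(g,J)$ for all $i$ and all nonempty $J\subseteq K$.*
2. *There is $\eta>0$ such that, for every problem and every strategy $\tau$ under $g$, some strategy $\sigma$ under $f$ with an $\eta$-report satisfies $\mu_\theta^{f,\sigma}=\mu_\theta^{g,\tau}$ for all $\theta$.*
3. *$f$ is more valuable than $g$ up to a head start.*
4. *$D_i(f,J)\subseteq D_i(g,J)$ for all $i$ and all nonempty $J\subseteq K$.*

*If statement 1 holds and $f$ distinguishes every pair of states on $K$, the report in statement 2 can be replaced by a fixed number of free preliminary observations from $f$.*

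Here is the idea of the construction. On receiving the report $i$, the decision-maker draws a fictitious history of play under $g$. She then tries to collect from $f$, piece by piece, as much evidence for $i$ as that history contains. For each piece, she uses only actions that have already appeared in the fictitious history. If she succeeds, she plays its last action forever.

The inclusion of domains ensures that these attempts are affordable, both in probability and in the use of each action. Wrong reports and the attempts themselves distort the frequencies, but only by a small fraction at every history. We remove the distortion exactly by solving a linear equation.

For memoryless experiments, $D_i(f,J)=\bigcap_{k\in J}D_i(f,\{k\})$. The comparison can therefore be made one control at a time, even when the arms of a bandit are informative about one another.

With memory, larger sets $J$ are needed. Take two states, two controls and a common discount factor. Let the binary signal of $f$ always be correct with probability $2/3$. Let that of $g$ be correct with probability $0.9$ just after a change of control, and $0.6$ otherwise. The inclusions are strict for each singleton, but fail for $J=K$.

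### 4.4 A Second Application: Speed versus Accuracy

Let $g^s$ have the same signals as $g$ and discount factors $\beta_k^s$, so that each observation takes $s$ times as long. The *exchange rate* is
$$
s^*=\inf\{s>0:\ f\text{ is more valuable than }g^s\text{ up to a head start}\}.
$$
We say that $g$ has *light tails* if, for a single observation under any control, $\mathbb E_i e^{\lambda\cdot L}<\infty$ for all $i$ and all $\lambda\in\mathbb R_+^{N_i}$.

For a memoryless experiment, write $\delta_k=e^{-r\ell_k}$, where $r$ is the discount rate and $\ell_k$ is the duration of an observation. Set $H^f_{i,k}(\lambda)=\ell_k^{-1}\log\mathbb E_i e^{\lambda\cdot L}$, where $L$ is the evidence of one observation under control $k$. Define $H^g_{i,k}$ likewise.

**Theorem 3.** *If $g$ has light tails, then*
$$
s^*=\inf\{s>0:\ D_i(f,J)\subseteq D_i(g^s,J)\text{ for all }i,J\}.
$$
*If both experiments are also memoryless, then*
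$$
s^*=\frac1r\,\max_{i,k}\ \sup\big\{H^g_{i,k}(\lambda):\ \lambda\in\mathbb R_+^{N_i},\ H^f_{i,k}(\lambda)<r\big\}.\tag{2}
$$

No genericity condition is needed.

### 4.5 Discount Factors

We now vary $r$, holding durations fixed. Write $\mathrm{KL}^f_k(i,j)$ for the Kullback–Leibler divergence per unit of time under control $k$.

**Proposition 1.** *Let both experiments be memoryless, with finitely many signals and positive probabilities. Suppose that each control of $f$ distinguishes all states.*

1. *As $r\to0$, the rate $s^*$ converges to $\max_{k,\,i\ne j}\mathrm{KL}^g_k(i,j)/\mathrm{KL}^f_k(i,j)$.*
2. *We have $s^*\le1$ for all $r>0$ if and only if $H^g_{i,k}\le H^f_{i,k}$ for all $i,k$.*
3. *With two states, $s^*$ is the maximum over $i,k$ of the ratio of the Rényi divergences per unit of time of $g$ and $f$, taken at order $1+\lambda_{i,k}$, where $H^f_{i,k}(\lambda_{i,k})=r$.*

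**Proof.** By Jensen's inequality, $H^f_{i,k}(\lambda)\ge\sum_j\lambda_j\mathrm{KL}^f_k(i,j)$. So $|\lambda|=O(r)$ in (2). On that range, each $H$ equals its linear part up to $O(r^2)$. The limit is a linear program over a simplex, which gives part 1.

For part 2, sufficiency is immediate from (2). Necessity follows by letting $r$ decrease to $H^f_{i,k}(\lambda)$.

For part 3, each $H$ is continuous and nondecreasing, so the supremum in (2) is $H^g_{i,k}(\lambda_{i,k})$. Moreover, $H(\lambda)/\lambda$ is the Rényi divergence of order $1+\lambda$ per unit of time. ∎

Thus the discount rate selects the orders that matter, and they all exceed one. The orders below one, which drive the fixed-sample ranking of Moscarini and Smith (2002), play no role.

The implication 1 ⇒ 2 of Theorem 1 extends beyond geometric discounting. Let both experiments use the same positive period weights $\omega_t$, with $\omega_t^{1/t}\to\delta\in(0,1)$, as under quasi-hyperbolic discounting. Suppose statement 1 holds for the domains $D^\delta_i$ computed with the factor $\delta$. For $a>1$, Jensen's inequality and Lemma 1 below give
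$$
D_i^{\delta^a}(f)\subseteq aD_i^\delta(f),\qquad a^{-1}D_i^\delta(g)\subseteq D_i^{\delta^{1/a}}(g).
$$
By Lemma 2, $D_i^\delta(f)$ is bounded. So for $a$ close to one, Theorem 1 applies to $f$ with factor $\delta^a$ and $g$ with factor $\delta^{1/a}$. The value of information is a weighted sum of nonnegative terms, and $\omega_t$ lies between positive multiples of $\delta^{at}$ and $\delta^{t/a}$. Statement 2 follows.

## 5 Related Literature and Discussion

Blackwell's (1951, 1953) comparison was extended to dynamic problems by Greenshtein (1996), and to discounted problems by Renou and Venel (2024) and Whitmeyer and Williams (2024). These papers give exact criteria in terms of garblings or distributions of beliefs. From Renou and Venel we take the distinction between actions and controls, the goal of matching discounted frequencies, and the device of simulating histories of arbitrary length. Our order is weaker than the exact one, and this is what permits a finite-dimensional criterion.

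Two recent papers extend the fixed-sample theory. Haapasalo (2026) treats continuous signal spaces. Vrana (2026) treats Markov signals in the related setting of relative submajorization. Neither concerns discounted control. Li and Liu (2026) prove an exact reproduction theorem for stopped samples, whose rate comes from matching the evidence against each alternative state. We use the same principle. Discounting replaces the average speed of evidence by a large-deviation cost, and payoff-relevant controls require us to account for every action taken along the way.

Several tools are borrowed. Testing dominance with powers of likelihood ratios is classical (Torgersen, 1991; Mu et al., 2021). Lemma 3 uses the subadditivity approach to large deviations (Bahadur and Zabell, 1979). For random walks, it is close in spirit to the Green function estimates of Ney and Spitzer (1966). Correcting a nearly perfect test by inverting a matrix close to the identity appears in Farooq et al. (2024), and our last step is a version of this on a tree of histories.

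It remains open how the criterion changes when the state evolves, or when control maps can impose deadlines.

## Appendix: Proofs

### A.1 Discounted Moments

Fix an experiment, a state $i$ and a set $J$. Let
$$
m_n(\lambda)=\sup_{J\text{-policies}}\mathbb E_i\big[\delta(w^n)e^{\lambda\cdot L(w^n)}\big],\qquad C_\lambda=C^{1+2|\lambda|}.
$$
By Assumption 1, computing such an expectation with the densities that follow any given history changes it by a factor between $C_\lambda^{-1}$ and $C_\lambda$.

**Lemma 1.** *An exponent $\lambda$ is in the domain if and only if $m_n(\lambda)$ tends to zero geometrically.*

**Proof.** Geometric decay clearly suffices. Conversely, let $V<\infty$ be the supremum in (1). For a given policy, let $y_n$ be the $n$-th term of the sum, and let $Y_n=\sum_{t\ge n}y_t$. Conditioning on the first $n$ periods gives $Y_n\le C_\lambda Vy_n$. Hence $Y_{n+1}\le(1-1/(C_\lambda V))Y_n$, and $y_n\le V(1-1/(C_\lambda V))^n$. ∎

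### A.2 Necessity in Theorems 1 and 2

Let $\lambda\in D_i(f,J)$, and let $V$ be the supremum in (1). For $p\in\mathbb R_+^\Theta$, define
$$
F(p)=p_i\prod_{j\in N_i}(p_i/p_j)^{\lambda_j}\in[0,\infty],
$$
with $F(p)=0$ when $p_i=0$.

This function is positively homogeneous, convex and lower semicontinuous. Indeed, for $\lambda\neq0$ it is the convex function $x^{1+|\lambda|}/y^{|\lambda|}$, which is nonincreasing in $y$, evaluated at $p_i$ and a weighted geometric mean. Hence $F(p)=\sup_l u_l\cdot p$ for some sequence $u_1=0,u_2,\dots$ in $\mathbb R^\Theta$.

Consider the problem with $A=\{1,\dots,R\}\times J$, $\kappa(l,k)=k$ and $u((l,k),\theta)=u_l(\theta)$. We add payoffs across states.

Under $f$, a history $w$ contributes at most $\delta(w)F(f(w\mid\cdot))=\delta(w)f(w\mid i)e^{\lambda\cdot L(w)}$. So the total is at most $V$.

With a report distributed as $\gamma(l\mid\theta)$, the total is at most $V\sum_{l\in\Theta}F(\gamma(l\mid\cdot))$, because $F$ is multiplicative. This bound is finite. Non-refutation is absolute continuity at every finite horizon, so it is transitive. Therefore $\gamma(l\mid i)>0$ implies $\gamma(l\mid j)>0$ for all $j\in N_i$.

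Under $g$, follow any $J$-policy and choose $l$ to maximize $u_l\cdot g(w^n\mid\cdot)$. By monotone convergence, as $R\to\infty$ the total tends to at least
$$
(1-\max_k\beta_k)\ \mathbb E_i\sum_n\beta(w^n)e^{\lambda\cdot L(w^n)}.
$$
Statement 3 of Theorem 2 bounds this quantity uniformly over policies. So $\lambda\in D_i(g,J)$, which proves 3 ⇒ 4.

For 2 ⇒ 3 in Theorem 1, use the uniform prior. The best constant action has a total between $0$ and $F(1,\dots,1)=1$. The total under $g$ is therefore at most $1+V/\rho$, and the same conclusion follows. ∎

### A.3 The Cost of Evidence

Fix $i$ and $J$. Let $N^+$ be the set of states in $N_i$ that $f$ distinguishes from $i$ on $J$. Under a $J$-policy, the other coordinates of $L$ vanish. We identify $\mathbb R^{N^+}$ with a coordinate subspace of $\mathbb R^{N_i}$. We write $\mathbf 1$ for its vector of ones and $\mathbf 1_j$ for its unit vectors.

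For $c\in\mathbb R^{N^+}$, a *$c$-test* is a $J$-policy run for a fixed number of periods, together with a set $E$ of passing continuations such that
$$
f(w\mid h,j)\le e^{-c_j}f(w\mid h,i)\qquad\text{for all }w\in E,\ j\in N^+\text{ and histories }h.
$$
Its *yield* is $\inf_h\mathbb E_i[\delta(w)\mathbf 1\{w\in E\}\mid h]$. Let $\Phi(c)\le1$ be the supremum of the yields of all $c$-tests.

The function $\Phi$ is nonincreasing, and the empty test gives $\Phi(0)=1$. Running two tests in succession gives $\Phi(c+c')\ge\Phi(c)\Phi(c')$. By Assumption 1, for every $J$-policy and every $n$,
$$
\Phi\big(c-(2\log C)\mathbf 1\big)\ge C^{-1}\,\mathbb E_i\big[\delta(w^n)\mathbf 1\{L(w^n)\ge c\}\big].\tag{3}
$$
Since $\mathbb E_ie^{-L_j}\le1$, we also have
$$
\mathbb P_i(L_j(w^n)<-t)\le e^{-t}.\tag{4}
$$

**Lemma 2.** *The function $\Phi$ is everywhere positive, and every $\lambda\in D_i(f,J)$ satisfies $\sum_{j\in N^+}\lambda_j\le-\log\Phi(\mathbf 1)$. The corresponding statements hold for $g$.*

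**Proof.** Let $t=\log(2d)$. Under a policy that distinguishes $i$ from $j$, we have $L_j(w^n)\to\infty$ almost surely in state $i$. By (4), for every $R$ there is then an $n$ at which $L\ge R\mathbf 1_j-t\mathbf 1$ with positive probability. By (3), $\Phi(R\mathbf 1_j-(t+2\log C)\mathbf 1)>0$. Multiplying over $j\in N^+$ and taking $R$ large proves positivity.

For the second claim, the supremum in (1) is at least $\Phi(n\mathbf 1)e^{n\lambda\cdot\mathbf 1}\ge(\Phi(\mathbf 1)e^{\lambda\cdot\mathbf 1})^n$ for every $n$. ∎

**Lemma 3.** *Let $U$ be a relatively open subset of $\mathbb R_+^{N_i}$ containing the closure of $D_i(f,J)$. There are $\varepsilon>0$, $B<\infty$ and a finite set $\Lambda\subset U$ such that, for all $z\in\mathbb R^{N^+}$,*
$$
\frac{e^{\varepsilon|z|}}{\Phi(\lceil z\rceil)}\le B\Big(\sum_{\lambda\in\Lambda}e^{\lambda\cdot z}+\sum_{j\in N^+}e^{-z_j}\Big).\tag{5}
$$

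**Proof.** If $N^+$ is empty, take $\Lambda=\{0\}$. Otherwise, let $\psi=-\log\Phi$. It is finite, nonnegative, nondecreasing and subadditive. Hence
$$
|\psi(c)-\psi(c')|\le\psi(\mathbf 1)\,(|c-c'|+1).
$$
By subadditivity, $I(c)=\lim_{t\to\infty}\psi(tc)/t$ exists and $I\le\psi$. By the last display, the convergence is uniform on $|c|=1$. So for every $\varepsilon>0$,
$$
\psi(\lceil z\rceil)\le I(z)+\varepsilon|z|+O(1).\tag{6}
$$
The function $I$ is finite, sublinear and nondecreasing. Thus $I(c)=\max_{\lambda\in Q}\lambda\cdot c$ for a compact convex set $Q\subset\mathbb R_+^{N^+}$.

We claim that $Q$ lies in the closure of $D_i(f,J)$. Let $\lambda\in Q$. Then $\Phi(c)\le e^{-\lambda\cdot c}$, and (3) gives
$$
\mathbb E_i[\delta(w^n)\mathbf 1\{L\ge c\}]\le C_\lambda e^{-\lambda\cdot c}
$$
for all $c$, all $n$ and all $J$-policies.

For an integer $t\ge1$, consider the event $t\le\lambda\cdot L<t+1$. By (4), the part of it where some coordinate is below $-t$ has probability at most $de^{-t}$. On the rest, each coordinate with $\lambda_j>0$ lies in an interval of length $O(t)$. Round these coordinates down, and put $c_j=-t$ for the others. This covers the rest by $O(t^d)$ events $\{L\ge c\}$, each with $\lambda\cdot c\ge t-|\lambda|$. Therefore
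$$
\mathbb E_i[\delta(w^n)\mathbf 1\{t\le\lambda\cdot L<t+1\}]=O(t^de^{-t}),
$$
uniformly in $n$ and in the policy.

It follows that $\sup_nm_n(\alpha\lambda)<\infty$ for every $\alpha\in(0,1)$. Hölder's inequality gives
$$
m_n(\alpha^2\lambda)\le m_n(\alpha\lambda)^\alpha\,(\max_k\delta_k)^{n(1-\alpha)}.
$$
So $\alpha^2\lambda\in D_i(f,J)$, and letting $\alpha\to1$ proves the claim.

Take a finite $\varepsilon$-net of $Q$. By (6), the left side of (5) is at most a constant times $\sum_\xi e^{\xi\cdot z}$. Here $\xi$ ranges over the points of the net, shifted by $\pm3\varepsilon$ in each coordinate.

Write $\xi=\xi^+-\xi^-$ for the positive and negative parts. For small $\varepsilon$, the point $\xi$ is a convex combination of $\xi^+/(1-|\xi^-|)$ and the vectors $-\mathbf 1_j$. Since $Q\subset U$ is compact, all the points $\xi^+/(1-|\xi^-|)$ lie in $U$ when $\varepsilon$ is small. Let $\Lambda$ consist of these points. Convexity of the exponential gives (5). ∎

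For each integer vector $c$, fix a $c$-test with yield at least $\Phi(c)/2$. After a history $h$, its discounted passing probability in state $i$ is a known number $y(h)\ge\Phi(c)/2$. Retain a pass only with probability $\Phi(c)/(2y(h))$.

For $z\in\mathbb R^{N^+}$, call this modified test with $c=\lceil z\rceil$ the *calibrated test for $z$*, and put $p=\Phi(\lceil z\rceil)/2$. After every history, its discounted passing probability is
$$
\text{exactly }p\text{ in state }i,\qquad\text{at most }p\,e^{-z_j}\text{ in each state }j\in N_i.\tag{7}
$$

### A.4 Sufficiency in Theorem 2

The implication 2 ⇒ 3 is immediate. We prove 1 ⇒ 2.

**Step 1: preliminaries.** Since $0\in D_i(f,K)$, the domain $D_i(g,K)$ contains a relative neighborhood of $0$. So $g$ refutes no $j\in N_i$ at $i$.

Suppose $f$ does not distinguish $j\in N_i$ from $i$ on $J$. Then $D_i(f,J)$ contains the whole $j$-th half-axis, and so does $D_i(g,J)$. By Lemma 2, $g$ does not distinguish the two states on $J$ either. Thus the evidence that $g$ produces with controls in $J$ lies almost surely in $\mathbb R^{N^+}$, where calibrated tests are available.

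Apply Lemma 3 to each pair $(i,J)$, with $U$ the relative interior of $D_i(g,J)$. We may use the same $\varepsilon$ and $B$ for all pairs. By Lemma 1, there is $\zeta\in(\max_k\beta_k,1)$ such that the moments of $g$ satisfy
$$
\sum_n\zeta^{-n}m_n(\lambda)<\infty\tag{8}
$$
for each pair $(i,J)$ and each $\lambda$ in the corresponding set $\Lambda$.

**Step 2: nodes and segments.** Fix a problem and a strategy $\tau$ under $g$. We may condition on its first action, and so assume that this action is deterministic.

A *node* is a sequence $v=(a_1,x_1,\dots,a_n,x_n,a_{n+1})$ of actions and $g$-signals. Its *action* is $a_{n+1}$, and the *root* is the node with $n=0$. Let $\nu$ be the measure on nodes obtained by multiplying the reference measures of the signals by the probabilities that $\tau$ gives to the actions. It does not depend on the state. Put
$$
G_\theta(v)=\beta(v)\,g(v\mid\theta),\qquad q_\theta(v)=(1-\beta_{\kappa(a_{n+1})})\,G_\theta(v),
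$$
where $\beta(v)$ and $g(v\mid\theta)$ refer to the $n$ completed periods.

Then $\int q_\theta\,d\nu=1$, and $\mu^{g,\tau}_\theta(a)$ is the integral of $q_\theta$ over the nodes with action $a$. With $b=1-\max_k\beta_k$, we have $bG_\theta\le q_\theta\le G_\theta$. In particular, the root has mass at least $b$.

Divide the periods into blocks of length $T$, to be chosen in Step 3. A node is *marked* if the control of its action has not been used earlier in the current block. The root is marked. Cutting the path to a node at its marked nodes divides the completed periods into *segments*, with at most $|K|$ in each block.

For a segment $s$, let $J(s)$ be the set of controls used in its block up to and including its first period. All controls used in $s$ belong to $J(s)$. Each control in $J(s)$ is triggered by the action of a unique marked node of the block, located at or before the start of $s$.

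Fix $i$. Let $z(s)$ be the increment of the evidence of $g$ along $s$. Let $p(s)$ be the number $p$ in (7) for the calibrated test for $z(s)$ with controls in $J(s)$. By Step 1, these are defined along $\nu$-almost every node with $q_i>0$. We ignore the remaining null set.

**Step 3: a uniform bound.** We claim that there are $T$ and $W$, independent of the problem and of $\tau$, such that for every $i$ and every marked node $v$ with $q_i(v)>0$,
$$
\sum_{n\ge1}\mathbb E_i\Big[\prod_s\frac{\beta(s)\,e^{\varepsilon|z(s)|}}{p(s)}\ \Big|\ v\Big]\le W.\tag{9}
$$
Here play follows $\tau$ under $g$. The product is over the segments between $v$ and the node reached $n$ periods later.

For a segment $s$ of length $t$, put $X(s)=\zeta^{-t}\beta(s)e^{\varepsilon|z(s)|}/p(s)$. Condition on the marked node where the segment starts. This fixes $J=J(s)$. While the segment lasts, $\tau$ acts as a $J$-policy. By (5), the conditional expectation of the sum of $X$ over all initial pieces of the segment is at most
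$$
2B\sum_{t\ge1}\zeta^{-t}\Big(\sum_{\lambda\in\Lambda}C_\lambda m_t(\lambda)+d\,(\max_k\beta_k)^t\Big).
$$
By (8), this is bounded by a constant $B_1\ge1$ that does not depend on $T$.

Any $n$ consecutive periods contain at most $|K|(n/T+2)$ segments. Conditioning successively on their starting nodes bounds the $n$-th term of (9) by $\zeta^nB_1^{|K|(n/T+2)}$. Choosing $T$ with $\zeta B_1^{|K|/T}<1$ proves (9).

Now choose $M>0$, and then $\eta>0$, so that
$$
e^{-\varepsilon M}W\le\frac b{4d},\qquad 8d\eta e^M\le b.\tag{10}
$$
We use only the following properties of the law $\gamma$ of the report:
$$
\gamma(i\mid i)\ge1-d\eta,\qquad\gamma(i\mid j)\le\eta\ \text{ for }j\in N_i,\qquad\gamma(i\mid j)=0\ \text{ for }j\notin N_i\cup\{i\}.\tag{11}
$$

**Step 4: attempts.** For a non-root node $v$ with $q_i(v)>0$, the *attempt* $(i,v)$ is the following plan under $f$. Go through the segments of $v$ in order.

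- If the sum of $|z(s)|$ over the segments not yet tested is at most $M$, the attempt *succeeds*. Play the action of $v$ forever.
- Otherwise, run the calibrated test for the next segment $s$. Implement each control in $J(s)$ by the action of the corresponding marked node.
- If a test fails, play the root's action forever.

Let $P_i(v)$ be the product of $p(s)$ over the segments that the plan schedules for testing. By (7), the discounted probability of success in state $i$ is exactly $P_i(v)$. The untested segments carry evidence of norm at most $M$. So in state $j\in N_i$, the discounted probability of success is at most
$$
P_i(v)\,e^M\,g(v\mid j)/g(v\mid i).\tag{12}
$$

The strategy $\sigma$ depends on functions $\varphi_i(v)$, to be determined. After the report $i$, it selects the attempt $(i,v)$ with $\nu$-density
$$
\frac{\varphi_i(v)\,q_i(v)}{\gamma(i\mid i)\,P_i(v)}.\tag{13}
$$
With the remaining probability, it plays the root's action forever.

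This is feasible whenever $0\le\varphi\le1$. Attempts that need no test have $P_i(v)=1$, so they contribute at most $1-b$ to $\int q_i/P_i\,d\nu$. The other attempts have $\sum_s|z(s)|>M$. Since every $p(s)\le1$, applying (9) at the root bounds their contribution by $e^{-\varepsilon M}W\le b/4$. Finally, $\gamma(i\mid i)\ge1-b/8$. So (13) integrates to less than one.

**Step 5: accounting.** We charge each period of play to a node whose action is being played. A period within a test is charged to the marked node that it uses. A period after a success is charged to the target node. Every other period is charged to the root.

The discounted time from any date onward sums to the discount factor at that date. In state $\theta$, the expected discounted time charged to non-root nodes therefore has a $\nu$-density, which at $v$ is the sum of three terms. Write $\|\varphi\|$ for the supremum norm.

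*(a) Success after a correct report.* By (13), this term equals $\varphi_\theta(v)q_\theta(v)$.

*(b) Success after a report $i\ne\theta$.* Such a report requires $\theta\in N_i$, and then $\gamma(i\mid\theta)/\gamma(i\mid i)\le2\eta$. By (12) and (13), these reports together contribute at most
$$
2d\eta e^M\|\varphi\|\,q_\theta(v)\le\tfrac14\|\varphi\|\,q_\theta(v).
$$

*(c) Use of $v$ in tests.* Here $v$ is marked. Suppose the attempt $(i,v')$ uses $v$ in a test. Then $v'$ strictly extends $v$, and the attempt schedules for testing all segments before $v$ as well as the one starting at $v$. In particular, the segments between $v$ and $v'$ satisfy $\sum_s|z(s)|>M$.

The time that this attempt charges to $v$ is at most its discounted probability of passing all tests before $v$. By (7), for $\theta\in N_i\cup\{i\}$ that probability is at most
$$
\frac{g(v\mid\theta)}{g(v\mid i)}\prod_{s\text{ before }v}p(s).
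$$
Multiply by $\gamma(i\mid\theta)$ and by the density (13) at $v'$. The factors $p(s)$ before $v$ cancel. Integrating over the extensions $v'$ of $v$, and using (9) and $p(s)\le1$, gives at most
$$
\frac{\gamma(i\mid\theta)}{\gamma(i\mid i)}\,\|\varphi\|\,\frac{g(v\mid\theta)}{g(v\mid i)}\,G_i(v)\,e^{-\varepsilon M}W\ \le\ \|\varphi\|\,G_\theta(v)\,e^{-\varepsilon M}W.
$$
Sum over $i$, and use (10) and $G_\theta\le q_\theta/b$. The third term is then at most $\frac14\|\varphi\|q_\theta(v)$.

**Step 6: exact matching.** Terms (b) and (c) are integrals of $\varphi$ against nonnegative kernels, and they vanish where $q_\theta(v)=0$. So the total density is
$$
q_\theta(v)\,\big[\varphi_\theta(v)+(\mathcal R\varphi)_\theta(v)\big].
$$
Here $\mathcal R$ is a positive linear operator of norm at most $1/2$. It acts on the bounded measurable functions of the pairs $(\theta,v)$ with $v$ not the root and $q_\theta(v)>0$.

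Set
$$
\varphi=\sum_{n\ge0}\mathcal R^{2n}(1-\mathcal R1).
$$
Then $\varphi\ge0$ and $\varphi+\mathcal R\varphi=1$. Hence $\varphi\le1$, and the strategy is feasible.

In every state, the non-root nodes are charged exactly $q_\theta\,d\nu$. Total discounted time is one, so the root is also charged its correct mass. Therefore $\mu_\theta^{f,\sigma}=\mu_\theta^{g,\tau}$. The constants $T,W,M,\eta$ depend only on $f$ and $g$, which proves statement 2.

**Free observations.** Suppose $f$ distinguishes all pairs of states. For each pair, run a distinguishing policy for a long time and perform a likelihood ratio test on that stretch. For each pair where $f$ refutes $j$ at $i$, repeat a refuting policy many times.

Report $i$ if it wins all its pairwise tests and every $j\notin N_i\cup\{i\}$ has been refuted. If there is no such $i$, play the root's action forever. By Assumption 1, the error probabilities of the tests tend to zero uniformly in the preceding history. Likewise, each repetition of a refuting policy succeeds in state $i$ with probability bounded away from zero. So (11) holds after a fixed number of observations. Since (7) holds after every history, Steps 4 to 6 apply unchanged. ∎

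### A.5 Sufficiency in Theorem 1

Keep the constants of Section A.4, and let $a_0$ be the best constant action.

For each $i$, we build a preliminary test. For each $j\notin N_i\cup\{i\}$, take an event that refutes $j$, has positive probability in state $i$, and on which $L$ is bounded below. Require these events in succession, followed by a $c$-test with $c$ large. By Assumption 1 and Lemma 2, the discounted passing probability is some $\pi_i>0$ in state $i$. It is at most $\eta\pi_i$ in the states of $N_i$, and zero in all other states.

The decision-maker draws $i$ uniformly and runs its preliminary test. If she passes, she selects the attempt $(i,v)$, now allowing $v$ to be the root, with density
$$
\rho\,d\,\varphi_i(v)\,q_i(v)\big/\big(\pi_iP_i(v)\big).
$$
By (9), this is feasible for $0\le\varphi\le1$ if $\rho\le\min_i\pi_i/(d(1+W))$.

Actions do not affect signals, so she can play $a_0$ at all times except after a success. Term (c) then disappears, while terms (a) and (b) obey the same formula and bound, multiplied by $\rho$. Step 6 gives a function $\varphi$ for which the resulting frequencies are $\rho\mu_\theta^{g,\tau}$ plus a mass $1-\rho$ on $a_0$. Her gain over $a_0$ is therefore $\rho$ times that of $\tau$. ∎

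### A.6 Proof of Theorem 3

The implication 3 ⇒ 4 of Theorem 2 shows that $s^*$ is at least the stated infimum. For the converse, suppose that the inclusions hold at $s$, and let $s'>s$.

Fix $(i,J)$, and let $m_n$ denote the moments of $g^s$. Assumption 1 gives
$$
C_\lambda^{-1}m_nm_{n'}\le m_{n+n'}\le C_\lambda m_nm_{n'},
$$
so light tails make all these moments finite. Hence $\Gamma_s(\lambda)=\lim_n n^{-1}\log m_n(\lambda)$ exists, and it differs from $n^{-1}\log m_n(\lambda)$ by at most $n^{-1}\log C_\lambda$.

Each $m_n$ is lower semicontinuous, by Fatou's lemma. It is also upper semicontinuous, because it is a finite convex function on a polyhedron (Rockafellar, 1970, Theorem 10.2). Thus $\Gamma_s$ is continuous, and so is $\Gamma_{s'}$.

By Lemma 1, $D_i(g^s,J)=\{\Gamma_s<0\}$. Moreover, $\Gamma_{s'}\le\Gamma_s+(s'-s)\log\max_k\beta_k$. The closure of $D_i(f,J)$ lies in $\{\Gamma_s\le0\}$, and therefore in the relatively open set $\{\Gamma_{s'}<0\}=D_i(g^{s'},J)$. Theorem 2 now gives $s^*\le s'$, which proves the first formula.

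For memoryless experiments,
$$
D_i(f,J)=\bigcap_{k\in J}\{H^f_{i,k}<r\},\qquad D_i(g^s,J)=\bigcap_{k\in J}\{H^g_{i,k}<rs\}.
$$
Formula (2) follows. ∎
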